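\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem*{onebis}{Theorem 1 bis}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Quantum Satake and regular centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golyshev and Manivel proved that the centralizer of Kostant's cyclic element acts on the
quantum cohomology of a minuscule space by quantum multiplications. Their proof treats each
family separately, and uses a computer for $E_6$ and $E_7$. We give a short proof which is the
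same in all types. Adding a general element of the Cartan subalgebra to the cyclic element
gives an equivariant Chevalley operator with simple spectrum. For such an operator the statement
is elementary linear algebra, and the regularity of the cyclic element allows one to pass to the limit.
The Chevalley formula that we need is proved here, by comparing heights of roots. We also recover the
spectral theorem and the explicit special classes.
\end{abstract}

\maketitle

\section{Motivations}

The cohomology of a minuscule space is both a ring and a representation of a simple Lie algebra.
Some elements of this Lie algebra act as multiplications. For a Grassmannian, whose cohomology is
$\wedge^a\CC^n$, the $d$-th power of the shift matrix acts as the $d$-th power sum class. In general,
a theorem of Ginzburg \cite{Gi} says that the whole centralizer of a regular nilpotent element $x$ acts by
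cup products. Golyshev and Manivel \cite{GM} discovered that this remains true for the quantum product,
provided that $x$ is replaced by Kostant's cyclic element $x_q$. The purpose of this paper is to
prove their theorem by one short argument.

\subsection{Review of earlier work.}
The proof in \cite{GM} compares Schubert classes with weight vectors one family at a time. It uses Schur
functions for Grassmannians and an explicit diagonalization for quadrics. For spinor varieties it uses
the quantum Giambelli formula and a computation with Pfaffians and $\tilde P$-functions. For the two
exceptional spaces, the quantum products are obtained by computer.

One part of the theorem has since received a general proof. Lam and Templier \cite{LT}, and also Kaneko
\cite{Ka}, deduced from the quantum Chevalley formula of Peterson and Fulton--Woodward \cite{FW} that $x_q$
acts as the hyperplane class. This does not settle the case of the other elements of the centralizer. An operator
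that commutes with the hyperplane class need not be a multiplication, because $x_q$ may have
multiple eigenvalues. This happens already for $G(2,4)$.

\subsection{More parameters.}
We separate the eigenvalues by adding to $x_q$ a general element $t$ of the Cartan subalgebra.
The operator $x_q+t$ is still multiplication by the hyperplane class, now in equivariant quantum
cohomology. Whatever commutes with it is a polynomial in it, hence a multiplication. As $t$ tends to zero,
the centralizer of $x_q+t$ in the algebra of all operators may jump. Its centralizer \emph{in the Lie algebra}
does not, since $x_q$ is regular, and the theorem follows. The argument uses neither a presentation of
the quantum cohomology ring nor the classification, and it proves the classical case $q=0$ at the same time.

\subsection{Sources of the method.}
The principle that divisors govern an equivariant cohomology ring goes back to Knutson--Tao
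\cite{KnT} and, in the quantum setting, to Mihalcea \cite{Mi}; see also \cite{BCMP}. The element $x+t$ occurs in the
equivariant form of Ginzburg's theorem, which is explained by Anderson and Nigro \cite{AN}. Korff and Vasilev
\cite{KV} use Mihalcea's result to construct an equivariant quantum Satake map in type A.

Our Proposition \ref{chev}, the formula for $x_q+t$, is known: it is the minuscule case of the equivariant quantum
Chevalley formula of \cite{Mi}, in the form given in \cite{LT}. We prove it directly, so that nothing is hidden in that
reference. The proof is a simplification, for minuscule spaces, of the method of invariant curves
of \cite{FW,BM}. The step that we have not found in the literature is the passage
from this formula to the full theorem, in \S\ref{mainproof}.

\section{Statement of the main theorem}

\subsection{Minuscule spaces.}
Let $G$ be a simply connected simple complex group of rank $r$, with opposite Borel subgroups $B,B^-$, maximal torus
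$T=B\cap B^-$, Weyl group $W$ and Lie algebra $\fg=\fn^-\oplus\fh\oplus\fn$. We write $\alpha_1,\dots,\alpha_r$ for the simple
roots, $X_{\pm\alpha_i}$ for the Chevalley generators, $\psi$ for the highest root and $h$ for the Coxeter number.
Thus $\hgt\psi=h-1$, and there are $rh$ roots.

Let $V$ be the irreducible representation of minuscule highest weight $\omega$. Its weights form the orbit $W\omega$,
have multiplicity one, and pair with every coroot to $0$ or $\pm1$. So, for a weight $\mu$ and a root $\alpha$,
the sum $\mu+\alpha$ is a weight exactly when $\langle\mu,\alpha^\vee\rangle=-1$, and in that case a root vector $X_\alpha$ maps the weight
line $V_\mu$ onto $V_{\mu+\alpha}$. Put $\ell(\mu)=\hgt(\omega-\mu)$.

Let $Y=G/P_\omega\subset\PP(V)$ be the closed orbit and $H$ its hyperplane class. The $T$-fixed points of $Y$ are the
weight lines, which we denote by $o_\mu$. The Schubert varieties
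$$Y^\mu=\overline{B^-o_\mu},\qquad Y_\mu=\overline{Bo_\mu}$$
have codimension $\ell(\mu)$ and dimension $\ell(\mu)$ respectively. Put $\sigma_\mu=[Y^\mu]$, so that $\sigma_\omega=1$.

The spaces considered in \cite{GM} are those of types A, D and E. There $\fg$ is its own Langlands dual, so we do not
distinguish the two. (Odd quadrics and Lagrangian Grassmannians also occur in the Satake correspondence, but they are
not minuscule spaces. The statement does not extend to them, since their index is not $h$.)

\subsection{The Satake structure.}
We use the standard basis of a minuscule representation. By convention $e_\lambda=0$ if $\lambda$ is not a weight.

\begin{lemm}\label{basis}
There are a weight basis $(e_\mu)$ of $V$, unique up to a common scalar, and a root vector $X_\psi$ such that, for all weights $\mu$ and all $i$,
$$X_{\pm\alpha_i}e_\mu=e_{\mu\pm\alpha_i},\qquad X_\psi e_\mu=e_{\mu+\psi}.$$
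\end{lemm}

\begin{proof}
Choose $e_\omega$. For $\mu\neq\omega$ we must put $e_\mu=X_{-\alpha_i}e_{\mu+\alpha_i}$ whenever $\mu+\alpha_i$ is a weight. If $i$ and $j$ are two such indices,
then $\langle\mu+\alpha_i,\alpha_j^\vee\rangle\ge-1$ forces $\langle\alpha_i,\alpha_j^\vee\rangle=0$. Hence $X_{-\alpha_i}$ and $X_{-\alpha_j}$ commute,
$\mu+\alpha_i+\alpha_j$ is a weight, and by induction both choices give $X_{-\alpha_i}X_{-\alpha_j}e_{\mu+\alpha_i+\alpha_j}$.
The formula for $X_{\alpha_i}$ follows from the $\mathfrak{sl}_2$ relations.

Scale $X_\psi$ so that the last formula holds for the lowest weight. Any other $e_\mu$ is of the form $X_{\alpha_i}e_{\mu-\alpha_i}$, and
$X_\psi$ commutes with $X_{\alpha_i}$. By induction, $X_\psi e_\mu=X_{\alpha_i}e_{\mu-\alpha_i+\psi}$. If $\mu+\psi$ is a weight, this vector is nonzero,
hence equal to $e_{\mu+\psi}$. Otherwise it is zero.
\end{proof}

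We identify $H^*(Y,\CC)$ with $V$ by $\sigma_\mu=e_\mu$. We shall see that $H$ then acts as
$$x=X_{-\alpha_1}+\cdots+X_{-\alpha_r}.$$
Up to a scalar, no other identification sending each $\sigma_\mu$ into $V_\mu$ has this property, by the uniqueness in the lemma. So ours is the Satake structure of \cite{GM}.

\subsection{The cyclic element.}
Fix $q\in\CC$, and put $x_q=x+qX_\psi$. Let $\fa$ and $\fa_q$ be the centralizers of $x$ and $x_q$ in $\fg$. The following results of Kostant
\cite[\S\S5--6]{Ko59} are needed to state the theorem.
\begin{itemize}
\item The space $\fa$ has dimension $r$ and lies in $\fn^-$. It has a basis of elements $y_d$ of height $-d$, where $d$ runs over the exponents of $\fg$.
\item For $q\ne0$, the centralizer $\fa_q$ is a Cartan subalgebra.
\item There is an isomorphism $\pi_q:\fa\to\fa_q$ of the form $\pi_q(y)=y+qz$, where $z\in\fn$ depends only on $y$. It sends $x$ to $x_q$.
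\end{itemize}

\subsection{}
For $y\in\fa$, put $\theta(y)=y\cdot1\in H^*(Y,\CC)$. We call these classes \emph{special}. Let $*$ be the small quantum product of $Y$ at the
parameter $q$.

\begin{theo}[Golyshev--Manivel]\label{main}
For all $y\in\fa$ and $v\in V=H^*(Y,\CC)$,
$$\theta(y)*v=\pi_q(y)\cdot v.$$
In particular, quantum multiplication by $H=\theta(x)$ is the action of $x_q$.
\end{theo}

Both sides are polynomial in $q$, so $q$ may also be taken to be a formal variable. Since $V$ is faithful, the theorem shows that $\theta$ is injective.
In its explicit form, it reads as follows. Here $S$ is the tautological bundle, so that $d!\ch_d(S^*)$ is the $d$-th power sum of the Chern roots of $S^*$.

\begin{onebis}
Put $p_d=\theta(y_d)$ and $\pi_q(y_d)=y_d+qz_d$. Then for every weight $\mu$,
$$p_d*\sigma_\mu=y_d\cdot e_\mu+q\,z_d\cdot e_\mu.$$
For a suitable choice of the basis $(y_d)$, the classes $p_d$ are:
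\begin{enumerate}
\item on $G(a,n)$, the power sums $d!\ch_d(S^*)$ for $1\le d\le n-1$;
\item on $OG(n,2n)$, the normalized power sums $\frac12d!\ch_d(S^*)$ for odd $d\le2n-3$, together with the Schubert class $\tau_{n-1}$;
\item on the spaces of types $E_6$ and $E_7$, the classes listed in Section \ref{typeE}.
\end{enumerate}
\end{onebis}

The product formula is a restatement of Theorem \ref{main}, which is proved in the next section. The last two sections
serve only to put names on the classes $p_d$.

\section{The Chevalley operator and the spectral theorem}

\subsection{The equivariant quantum product.}
We recall its definition \cite{Kim,Mi}. Identify $H_T^*(\mathrm{pt})$ with $\CC[\fh]$, choosing the sign so that $H=c_1^T(\cO(1))$ restricts
to $\mu$ at $o_\mu$. The equivariant classes $\sigma_\mu=[Y^\mu]$ form a basis of $H_T^*(Y)$ over $\CC[\fh]$, and the $[Y_\mu]$ form the Poincar\'e dual basis. Let
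$$\langle a,b,c\rangle_d=\int_{\Mb_{0,3}(Y,d)}\mathrm{ev}_1^*a\cdot\mathrm{ev}_2^*b\cdot\mathrm{ev}_3^*c\ \in\ \CC[\fh].$$
The rule $(a,b)\mapsto\sum_{d,\nu}q^d\langle a,b,[Y_\nu]\rangle_d\,\sigma_\nu$ defines an associative product with unit $1$. It is graded if
$q$ is given the index of $Y$ as its degree. Evaluating at $t\in\fh$, we get a product $*_t$ on $V$. It depends polynomially on $t$, and $*_0$ is the product $*$.

\begin{prop}\label{chev}
For all $t\in\fh$ and $v\in V$, we have $H*_tv=(x_q+t)\cdot v$.
\end{prop}

We first deduce the theorem, and then prove the proposition in \S\ref{chevproof}.

\subsection{Proof of Theorem \ref{main}.}\label{mainproof}
The discriminant of the operator $x_q+t$ on $V$ is a polynomial in $t$. Its part of top degree is the discriminant of $t$, which is not identically
zero because the weights of $V$ are distinct. So $x_q+t$ has distinct eigenvalues for a dense set of $t$.

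Take such a $t$, and let $w\in\fg$ commute with $x_q+t$. On $V$, the operator $w$ is a polynomial in $x_q+t$. By Proposition \ref{chev}, it is therefore
$*_t$-multiplication by some class. Applying it to $1$ identifies this class:
\begin{equation}\label{mult}
w\cdot v=(w\cdot1)*_tv\qquad\text{for all }v\in V.
\end{equation}

The kernel of $\mathrm{ad}(x_q+t)$ has dimension at least $r$ for every $t$, like any centralizer in $\fg$. It has dimension exactly $r$ at $t=0$, hence for all $t$ near $0$.
These kernels thus form a vector bundle near $t=0$, with fibre $\fa_q$ at the origin. Extend $\pi_q(y)$ to a continuous local section $w(t)$, and let $t$ tend to $0$ in \eqref{mult}. We get
$$\pi_q(y)\cdot v=(\pi_q(y)\cdot1)*v.$$
Finally $\pi_q(y)-y\in\fn$ kills the highest weight vector $1$, so $\pi_q(y)\cdot1=\theta(y)$. \qed

\subsection{Invariant lines.}
The proof of Proposition \ref{chev} uses four standard facts. The tangent weights of $Y$ at $o_\mu$ are the $-\alpha$, for the roots $\alpha$ with $\langle\mu,\alpha^\vee\rangle=1$.

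\smallskip
(a) \emph{A fixed point $o_\lambda\ne o_\mu$ has $\ell(\lambda)>\ell(\mu)$ if it lies in $Y^\mu$, and $\ell(\lambda)<\ell(\mu)$ if it lies in $Y_\mu$.}
Indeed $\fn^-$ increases $\ell$, and $\fn$ decreases it.

\smallskip
(b) \emph{The irreducible $T$-stable curves in $Y$ are the lines joining $o_\mu$ to $o_{\mu-\alpha}$, with $\alpha$ a root.}
Such a curve contains a fixed point $o_\mu$. The big cell centred at $o_\mu$ is $T$-isomorphic to the tangent space, whose weights are pairwise non-proportional.
So the curve is the closure of a coordinate axis. This axis consists of the points $\exp(sX_{-\alpha})e_\mu=e_\mu+sX_{-\alpha}e_\mu$, for $s\in\CC$.

\smallskip
(c) \emph{The index of $Y$ is $h$.}
The endomorphism $\lambda\mapsto\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle\alpha$ of $\fh^*$ commutes with $W$ and has trace $rh$, so it is the scalar $h$.
Taking $\lambda=\omega$, we see that the tangent weights at $o_\omega$ add up to $-h\omega$. Hence $-K_Y=\cO(h)$.

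\smallskip
(d) \emph{If $M$ is a smooth variety and $M\to Y\times Y$ is $G$-equivariant, the preimage of $Y^\mu\times Y_\nu$ is empty, or generically reduced of the expected dimension.}
This holds for a general translate by $G\times G$, by Kleiman's transversality theorem \cite{Kl}. As $B^-B$ is open in $G$, such a translate is also a translate by the diagonal $G$.

\subsection{Proof of Proposition \ref{chev}.}\label{chevproof}
Let $c=\langle H,\sigma_\mu,[Y_\nu]\rangle_d$ be the coefficient of $q^d\sigma_\nu$ in $H*_t\sigma_\mu$. By (c), it is a homogeneous polynomial in $t$ of degree
$$m=1+\ell(\mu)-\ell(\nu)-dh.$$
Suppose that $c\neq0$. Then the locus $\mathrm{ev}_2^{-1}(Y^\mu)\cap\mathrm{ev}_3^{-1}(Y_\nu)$ is not empty. It is projective and $T$-stable, so it contains a $T$-fixed stable map, by Borel's fixed point theorem.
By (b), the image of this map contains a chain of at most $d$ invariant lines, joining a fixed point $o_{\mu'}\in Y^\mu$ to a fixed point $o_{\nu'}\in Y_\nu$.
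Along each line the weight changes by a root, and roots have height at most $h-1$. With (a), this gives
\begin{equation}\label{height}
\ell(\mu)-\ell(\nu)\ \le\ \ell(\mu')-\ell(\nu')\ \le\ d(h-1).
\end{equation}
Hence $0\le m\le1-d$. There remain three cases, which will give the three terms of $t+x+qX_\psi$.

\smallskip
\emph{Case $d=0$, $m=1$.} Equality holds in \eqref{height}, so $\mu=\mu'=\nu'=\nu$ by (a). The varieties $Y^\mu$ and $Y_\mu$ meet transversally at the single point $o_\mu$.
So the coefficient is $H|_{o_\mu}=\mu(t)$.

\smallskip
\emph{Case $d=0$, $m=0$.} Here $\ell(\nu)=\ell(\mu)+1$. By (d), the coefficient is the degree of the reduced curve $Y^\mu\cap Y_\nu$. By (b) this curve is a union of invariant lines,
and by (a) it has no fixed points other than $o_\mu$ and $o_\nu$. So it is empty unless $\mu-\nu$ is a root, necessarily a simple one. If $\nu=\mu-\alpha_i$, the line joining $o_\mu$ to $o_\nu$
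does lie in both $Y^\mu$ and $Y_\nu$, and the coefficient is $1$.

\smallskip
\emph{Case $d=1$, $m=0$.} Here $\ell(\mu)-\ell(\nu)=h-1$. By the divisor axiom, and by (d) applied to the smooth variety $\Mb_{0,2}(Y,1)$ (see \cite{FP}), the coefficient is the number of lines in $Y$ with a marked
point in $Y^\mu$ and a marked point in $Y_\nu$. These marked lines are finite in number, so each is fixed by $T$ and satisfies \eqref{height} with equality throughout. The marked points
are therefore $o_\mu$ and $o_\nu$, and $\nu-\mu$ is a root of height $h-1$, that is, $\nu=\mu+\psi$. Conversely, if $\nu=\mu+\psi$, the line joining $o_\mu$ to $o_\nu$ lies in $Y$, and the coefficient is $1$.

\smallskip
Altogether,
$$H*_t\sigma_\mu=\mu(t)\sigma_\mu+\sum_i\sigma_{\mu-\alpha_i}+q\,\sigma_{\mu+\psi}.$$
By Lemma \ref{basis}, this is $(t+x+qX_\psi)\cdot e_\mu$. \qed

\medskip
The proof of Theorem \ref{main} is now complete.

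\subsection{The spectral theorem.}
The identity below is \cite[Theorem 2]{GM}. There it is established by computation in the classical types, and used to prove the main theorem. Here it is a consequence, in all types.
The semisimplicity is due to Chaput, Manivel and Perrin \cite{CMP3}.

\begin{theo}
For $q\neq0$ the algebra $(V,*)$ is semisimple, and its primitive idempotents $f_\zeta$ form a weight basis for $\fa_q$. Thus, if $\sigma_\mu(\zeta)$ denotes the value of
$\sigma_\mu$ at the point $\zeta$ of the spectrum, then
$$e_\mu=\sum_\zeta\sigma_\mu(\zeta)f_\zeta.$$
\end{theo}

\begin{proof}
The weight spaces of the Cartan subalgebra $\fa_q$ in $V$ are lines. By Theorem \ref{main} they are joint eigenspaces of multiplication operators, hence ideals.
A unital algebra which is a direct sum of one-dimensional ideals is a product of copies of $\CC$, and each of these ideals is spanned by a primitive idempotent.
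\end{proof}

\section{Types A and D. Power sums}

\subsection{Restriction to the fixed points.}
Let $\Phi:\fg\to\fg$ be a $G$-equivariant polynomial map. Then $\Phi(\xi)$ commutes with $\xi$. In particular $\Phi(x)\in\fa$ and $\Phi(\fh)\subset\fh$.

\begin{prop}\label{restr}
The class $\theta(\Phi(x))$ is the value at $t=0$ of the unique equivariant class whose restriction to each $o_\mu$ is $\mu(\Phi(t))$.
\end{prop}

\begin{proof}
Consider $c=\Phi(x+t)\cdot1$, an element of $V\otimes\CC[\fh]=H_T^*(Y)$. For general $t$, choose a polynomial $R$ in one variable such that $R(\mu(t))=\mu(\Phi(t))$ for all $\mu$.
Then $\Phi(t)=R(t)$ as operators on $V$. Since $x+t$ is conjugate to $t$ under $G$, also $\Phi(x+t)=R(x+t)$. By Proposition \ref{chev} with $q=0$, we have $c=R(H)$ at this value of $t$, and
$R(H)$ restricts to $R(\mu(t))$ at $o_\mu$. Uniqueness is the localization theorem.
\end{proof}

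In the two cases below the maps $\Phi$ are, up to scalars, the gradients of a system of basic invariants of $\fg$. The elements $\Phi(x)$ therefore form a basis of $\fa$ \cite{Ko63}.

\subsection{Grassmannians.}
Let $\fg=\mathfrak{sl}_n$ and $V=\wedge^a\CC^n$. The weights are $\mu=\sum_{i\in I}t_i$ with $|I|=a$, and the Chern roots of $S^*$ at $o_\mu$ are the $t_i$, for $i\in I$.
For $1\le d\le n-1$, take for $\Phi(\xi)$ the traceless part of the matrix power $\xi^d$. Then
$$\mu(\Phi(t))=\sum_{i\in I}t_i^d-\frac an\sum_{i=1}^nt_i^d.$$
The second sum does not depend on $\mu$, and vanishes at $t=0$. Hence $\theta(x^d)=d!\ch_d(S^*)$.

\subsection{Spinor varieties.}\label{spinor}
Let $\fg=\mathfrak{so}_{2n}$ and let $V$ be a half-spin representation. The weights are $\mu=\frac12\sum\epsilon_it_i$, with signs $\epsilon_i$ of product $1$. The Chern roots of $S^*$ at $o_\mu$ are the $\epsilon_it_i$.
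For $\Phi(\xi)=\xi^d$ with $d$ odd, we find $\mu(\Phi(t))=\frac12\sum(\epsilon_it_i)^d$, so that $\theta(x^d)=\frac12d!\ch_d(S^*)$.
For $\Phi$ the gradient of the Pfaffian, normalized so that $\Phi(t)_i=\prod_{j\ne i}t_j$, we find
$$\mu(\Phi(t))=\frac12\sum_i\prod_{j\neq i}\epsilon_jt_j.$$
The corresponding special class is $\frac12c_{n-1}(S^*)$, which is the Schubert class $\tau_{n-1}$ \cite{KrT}.

\section{Type E. From one minuscule space to the next}\label{typeE}

\subsection{A recursion.}
Suppose that $\fg$ is simply laced, and that $\omega$ is attached to the simple root $\alpha_k$. Let $\fg'$ be generated by the $X_{\pm\alpha_i}$ with $i\ne k$. Let $\fu^-$ be the nilradical of the
parabolic subalgebra opposite to that of $P_\omega$; it is abelian. The map $u\mapsto u\cdot1$ embeds $\fu^-$ in $V$ as a $\fg'$-module, with highest weight vector $X_{-\alpha_k}\cdot1=H$.

When $Y$ is $OG(5,10)$, the Cayley plane (type $E_6$) or the Freudenthal variety (type $E_7$), this module is the minuscule representation attached to
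$Y'=G(2,5)$, $OG(5,10)$ or the Cayley plane respectively. By Lemma \ref{basis} we get a $\fg'$-equivariant embedding
$$H^*(Y',\CC)\longrightarrow H^{*+2}(Y,\CC),\qquad c\longmapsto\widehat c,$$
with image $\fu^-\cdot1$, which sends Schubert classes to Schubert classes. Primes will refer to $Y'$.

\begin{lemm}\label{rec}
If $H'\cup c$ is special on $Y'$ (or zero), then $\widehat c$ is special on $Y$.
\end{lemm}

\begin{proof}
Write $\widehat c=u\cdot1$ with $u\in\fu^-$, and $H'\cup c=\theta'(y')$ with $y'\in\fa'$. Read in $\fu^-$, the second equality says that $[x',u]=[y',X_{-\alpha_k}]$.
We also have $[x',y']=0$ and $[X_{-\alpha_k},u]=0$. So $y'+u$ commutes with $x=x'+X_{-\alpha_k}$, and $\theta(y'+u)=\widehat c$.
\end{proof}

On $OG(5,10)$, the Schubert classes $\tau_\lambda$ are indexed by the strict partitions $\lambda\subset(4,3,2,1)$, and the hyperplane class adds a box in all possible ways.
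The class $\tau_4$ is special by \S\ref{spinor}. The classes $\tau_{41}-\tau_{32}$ and $\tau_{43}$ are special by the lemma. Indeed they are the images of the classes
$\sigma_{31}-\sigma_{22}$ and $\sigma_{33}$ of $G(2,5)$, which are killed by the hyperplane class.

\subsection{$E_6$.}
Write $[\lambda]=\widehat{\tau_\lambda}$. Besides $p_1=H$, the lemma gives the following special classes $p_d=\widehat c$.
$$\begin{array}{c|c|c}
d&p_d&H'\cup c\\ \hline
4&[3]-[21]&\tau_4\\
5&2[4]-[31]&\tau_{41}-\tau_{32}\\
7&[42]-[321]&\tau_{43}\\
8&[43]-[421]&0\\
11&[4321]&0
\end{array}$$
We have six independent classes, hence a basis of $\theta(\fa)$.

\subsection{$E_7$.}
The Hasse diagram of the Cayley plane is drawn in \cite[\S8.1]{GM}. Apart from $1$ and the $[\lambda]$, it has ten classes
$\kappa_8,\dots,\kappa_{12},\kappa'_{12},\kappa_{13},\dots,\kappa_{16}$, indexed by degree and arranged as for a quadric of dimension eight. Multiplication by the hyperplane class adds a box to $[\lambda]$
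in all possible ways, with an extra term $\kappa_{|\lambda|+2}$ when $\lambda\supset(3,2,1)$. Besides $p_1=H$, the lemma gives the special classes $p_d=\widehat c$ on the Freudenthal variety, for the following $c$.
$$\begin{array}{c|c|c}
d&c&H'\cup c\\ \hline
5&2[3]-3[21]&2[4]-[31]\\
7&2[41]-[32]&[42]-[321]\\
9&[43]-[421]+\kappa_8&0\\
11&[432]-\kappa_{10}&[4321]\\
13&\kappa_{12}-\kappa'_{12}&0\\
17&\kappa_{16}&0
\end{array}$$
We have seven independent classes, hence again a basis of $\theta(\fa)$. Up to sign, these two lists are those of \cite[\S8]{GM}, where the classes are named by reduced words
(the word printed there for $p_{17}$ is two letters short). This completes the proof of Theorem 1 bis.

\end{document}
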